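# 321-avoiding shrub forests and three roots of a sextic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bevan, Levin, Nugent, Pantone, Pudwell, Riehl and Tlachac found the minimal polynomial, of degree 20, and the growth rate of the generating function $H(x)$ of 321-avoiding binary shrub forests. Their proof is a large computer elimination. We give a proof that can be checked entirely by hand. One counting lemma shows that $-xH(x)$ is the sum of three roots of a small sextic. This yields their theorem, and also a single-sum formula and asymptotics for the coefficients.

## 1. Introduction

A *shrub* is a triple $p,q,r$ of distinct numbers with $p<q$ and $p<r$. Its *root* is $p$ and its *leaves* are $q$ and $r$. A *forest* of $n$ shrubs is a permutation of length $3n$ that is a concatenation of $n$ shrubs. Let $a_n$ be the number of such forests that avoid 321, and put
$$H=H(x)=\sum_{n\ge0}a_nx^n=1+2x+37x^2+866x^3+\cdots .$$

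**Theorem 1** (Bevan et al. [1]). *The minimal polynomial of $H$ is*
$$\begin{aligned}
\Phi(x,y)={}&(4x^2+4x+1)-(x^4-24x^3+8x^2-54x+1)y^2\\
&+(15x^4+24x^3-71x^2-54x)y^4+(18x^5-215x^4+2x^3-360x^2)y^6\\
&+(3x^6-228x^5-213x^4+162x^3+729x^2)y^8-(138x^6-354x^5-1053x^4)y^{10}\\
&-(36x^7-751x^6-486x^5)y^{12}-(3x^8-420x^7-54x^6)y^{14}\\
&+123x^8y^{16}+18x^9y^{18}+x^{10}y^{20}.
\end{aligned}$$
*The growth rate $\gamma=\lim a_n^{1/n}\approx39.88873$ is the greatest real root of*
$$R(y)=729y^4-28674y^3-15505y^2-25758y+621 .$$

**Previous work.** The proof in [1] is the only one I know of. It derives a functional equation with one catalytic variable and three unknown boundary series. It then follows the method of Bousquet-Mélou and Jehanne [3], computing and factoring a resultant and two iterated discriminants in Maple. The intermediate polynomials are not printed because "they would cover many pages". The authors enumerate forests explicitly for the other five patterns of length three, but state that they are unable to do so for 321.

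**What is new.** We count 321-avoiding permutations that *begin* with $n$ shrubs, by the number of remaining entries. With this statistic, adding a shrub is essentially multiplication by a fixed power series, and the following result is almost immediate.

**Theorem 2.** *The polynomial*
$$Q(w)=w^6+3xw^4+(x^2-2x)w^3+2x^2w^2-3x^2w+x^2$$
*has a factor $w^3+xH(x)w^2+b(x)w+c(x)$ in $\mathbb Q[[x]][w]$. Moreover,*
$$a_n=\frac1{n+1}\sum_{j=1}^{n+1}\binom{n+1}{j}\left[\binom{3n+2j}{3j-2}-\binom{3n+2j}{3j-1}\right].$$

This explains the shape of $\Phi$. Its degree is $20=\binom63$, and it is even in $y$ because the six roots of $Q$ sum to zero.

Section 2 proves Theorem 2 from scratch. Section 3 obtains $\Phi$ from a $3\times3$ determinant, which the Appendix expands. Section 4 finds the growth rate, in the sharper form $a_n\sim\kappa\gamma^nn^{-3/2}$, and Section 5 proves minimality. Section 6 adds short proofs for the other five patterns. No result of [1] is used.

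The general tools are classical. The path encoding is a form of those in [7, 9]. Taking the logarithm of a Wiener–Hopf factorization follows Gessel [5]. Symmetric functions of the roots of a kernel, and their degrees, are studied for lattice paths in [2].

## 2. Proof of Theorem 2

### Paths

A *record* of a permutation is a left-to-right maximum. Read a permutation $\pi$ of length $N$ from left to right. It avoids 321 exactly when every non-record is the smallest value not yet used. Put
$$h_0=0,\qquad h_i=\max(\pi_1,\dots,\pi_i)-i .$$
Thus $h_i$ is the number of unused values below the current maximum.

Call a sequence of nonnegative integers a *path* if it drops by at most 1 at each step. The map $\pi\mapsto(h_i)$ is a bijection from 321-avoiding permutations of length $N$ to paths of $N$ steps from 0 to 0. Indeed, if $h_i\ge h_{i-1}$, then $\pi_i$ is the record $h_i+i$. If $h_i=h_{i-1}-1$, then $\pi_i$ is the smallest unused value, and this is a non-record because $h_{i-1}\ge1$.

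Let $w$ mark steps, and let $C=C(w)$ count paths from 0 to 0. A first passage from one level to the level below is counted by $z=wC$, so paths from $h$ to 0 are counted by $z^hC$. Splitting off the first step gives $C=1+w\sum_{h\ge0}z^hC=1+z/(1-z)$. Hence
$$C=\frac1{1-z},\qquad w=z(1-z).$$
Define
$$\varphi=1-w-wz=1-z+z^3 .$$

### The counting lemma

Let $A_n(w)$ count 321-avoiding permutations that begin with $n$ shrubs, where $w$ marks the entries after the first $3n$. We call these entries the *tail*. Thus $A_0=C$ and $A_n(0)=a_n$.

**Lemma 3.** *There are integers $\alpha_n,\beta_n$ such that*
$$\varphi\cdot(A_n-a_n)=\alpha_nw+\beta_nw^2+w^3A_{n+1}.$$

*Proof.* Fix the first $3n$ entries, and let $m=\max(h_{3n},1)$. The nonempty tails are counted by $T=z^mC$; when $h_{3n}=0$, this is because $C-1=zC$.

Write the tail as $p,q,r,\dots$, with heights $h',h'',h''',\dots$. There are two mutually exclusive ways for it to violate the shrub inequalities.

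(a) $q<p$. This says that $p$ is a record and $q$ is not, that is, $h'\ge m$ and $h''=h'-1$. These tails are counted by
$$w^2\sum_{h'\ge m}z^{h'-1}C=w^2z^{m-1}C^2=wT .$$

(b) $r<p<q$. This says that $p$ is a record with an unused value below it, that $q$ is a record, and that $r$ is not. That is, $h''\ge h'\ge m$ and $h'''=h''-1$. These tails are counted by
$$w^3\sum_{h''\ge h'\ge m}z^{h''-1}C=w^3z^{m-1}C^3=wzT .$$

The other nonempty tails are therefore counted by $\varphi T$. They are the tails that begin with a shrub, together with some tails of length 1 or 2. Now sum over the choices of the first $3n$ entries. ∎

### The cubic factor

Put
$$G=1-\sum_{n\ge0}x^{n+1}\,\frac{A_n-a_n}{w},$$
an invertible element of $\mathbb Q[[x,w]]$. Consider the product $(w^3-x\varphi)G$.

- The coefficient of $x^0$ is $w^3$.
- The coefficient of $x^1$ is $-\varphi-w^2(C-1)=a_0w^2+w-1$.
- By Lemma 3, the coefficient of $x^{n+2}$ is $a_{n+1}w^2+\beta_nw+\alpha_n$.

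So for some $b,c\in x\mathbb Z[[x]]$,
$$(w^3-x\varphi)\,G=w^3+xHw^2+bw+c=:P. \tag{1}$$

Write $w^3-x\varphi=L+xwz$, where $L=w^3+xw-x$. Since $z(1-z)=w$,
$$(L+xwz)\bigl(L+xw(1-z)\bigr)=L^2+xwL+x^2w^3=Q. \tag{2}$$
By (1) and (2), $P$ divides $Q$ in $\mathbb Q[[x,w]]$. Hence it also divides, in that ring, the remainder of $Q$ on polynomial division by $P$. This remainder has degree at most 2 in $w$. But in any nonzero multiple of $P$, the coefficient of the lowest power of $x$ is divisible by $w^3$. So the remainder is zero, and $P$ divides $Q$ in $\mathbb Q[[x]][w]$.

### The formula

Divide (1) by $w^3$ and take logarithms in $\mathbb Q((w))[[x]]$:
$$\log(1-x\varphi/w^3)+\log G=\log(1+xH/w+b/w^2+c/w^3).$$
The coefficient of $w^{-1}$ is zero in $\log G$, and it is $xH$ on the right. Thus $Na_{N-1}=-[w^{-1}](\varphi/w^3)^N$ for $N\ge1$. Changing variable in this residue, with $dw=(1-2z)\,dz$, gives
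$$Na_{N-1}=[z^{-1}]\,(2z-1)S(z)^N,\qquad S(z)=\frac{\varphi}{w^3}=\frac1{z^3(1-z)^2}+\frac1{(1-z)^3}. \tag{3}$$
Finally, write
$$2z-1=z-(1-z),\qquad S^N=\sum_j\binom Nj z^{-3j}(1-z)^{j-3N}.$$
Extracting the coefficient with $N=n+1$ gives the formula of Theorem 2. ∎

For example, $a_2=(-60-126+297)/3=37$ and $a_3=(-176-3432+0+7072)/4=866$.

## 3. The equation $\Phi(x,H)=0$

Put $Z=xH^2$ and write $Q=PP^*$. Since $Q$ has no $w^5$ term, $P^*=w^3-xHw^2+\cdots$. Define $\rho,\theta\in\mathbb Q((x))$ by
$$P-P^*=x\bigl(2Hw^2+\rho w+\theta+xH(Z+3)\bigr).$$
We compare coefficients in $4Q=(P+P^*)^2-(P-P^*)^2$. Those of $w^4$ and $w^3$ give
$$P+P^*=2w^3+x(Z+3)w+x(x-2+xH\rho).$$
Those of $w^2$, $w^1$ and $w^0$ then give, in turn,
$$\rho^2=\mu-4H\theta,\qquad \rho\theta=\nu,\qquad \theta^2=xg+2x(x-2)H\rho-6x(Z+1)H\theta, \tag{4}$$
where the first equation has been used to simplify the third, and
$$\mu=1-6Z-3Z^2,\qquad \nu=x(Z+3)-2Z,\qquad g=x-4(1+2Z+3Z^2+Z^3).$$

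Equations (4) make every quadratic monomial in $\rho,\theta$ linear. Applying them to $\theta\cdot\rho^2=\rho\cdot\rho\theta$ and to $\rho\cdot\theta^2=\theta\cdot\rho\theta$ gives, respectively,
$$4xHg+e\rho-f\theta=0,\qquad 4xHd+xg\rho-e\theta=0,$$
where
$$e=3x(1+3Z)-18Z,\qquad f=1+18Z+21Z^2,\qquad d=6Z^2+9Z-1-x(3Z^2+9Z+4).$$
Multiplying the second relation by $\rho$ and using (4) gives a third, which is the top row of
$$\begin{pmatrix}xg\mu-e\nu&4xHd&4xHg\\ 4xHd&xg&e\\ 4xHg&e&f\end{pmatrix}\begin{pmatrix}1\\ \rho\\ -\theta\end{pmatrix}=0. \tag{5}$$
So the determinant vanishes. Multiplied out (see the Appendix), it equals $16x^2\Phi(x,H)$. Hence $\Phi(x,H)=0$.

## 4. The growth rate

On $0<|z|<1$, the Laurent series of $S$ has a positive coefficient at every exponent $\ge-3$ and no other terms. Also
$$S'(z)=\frac{D(z)}{z^4(1-z)^4},\qquad D(z)=3z^4-5z^2+8z-3 .$$
Since $D(\frac12)<0<D(1)$, there is a root $\tau\in(\frac12,1)$ of $D$. Put $\gamma=S(\tau)>1$.

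We use the local limit theorem [6, §49] in the following form. Let $X_1,X_2,\dots$ be independent, identically distributed integer random variables with mean 0 and finite variance $\sigma^2$, whose support contains two consecutive integers. Then for each fixed integer $k$,
$$\Pr(X_1+\dots+X_N=k)\sim(2\pi\sigma^2N)^{-1/2}.$$

The distribution with generating function $S(\tau z)/\gamma$ satisfies these hypotheses, its mean being $\tau S'(\tau)/\gamma=0$. So $[z^k]S^N\sim\gamma^N\tau^{-k}(2\pi\sigma^2N)^{-1/2}$. Taking $k=-2$ and $k=-1$ in (3), we get
$$a_n\sim\kappa\,\gamma^nn^{-3/2},\qquad \kappa=\frac{\tau(2\tau-1)\gamma}{\sigma\sqrt{2\pi}}>0,\qquad \sigma^2=\frac{\tau^2S''(\tau)}{\gamma}.$$
Thus $\gamma$ is the growth rate. It remains to identify it.

**Lemma 4.** *$S$ maps the roots of $D$ injectively to roots of $R$.*

*Proof.* With $\varphi=1-z+z^3$ and $w=z(1-z)$, we have the polynomial identities
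$$\begin{aligned}
27(2z-1)\varphi+(15z^2+6z-37)w^3&=(9-3z-5z^2+13z^3-5z^4)D,\\
(121z^2-70z+6)\varphi-(6z^2+36z+59)w^3&=(-2+20z-7z^2+6z^3+2z^4)D.
\end{aligned}$$
So if $D(\zeta)=0$ and $y=S(\zeta)$, then $(\zeta^2,\zeta,1)$ lies in the kernel of
$$\begin{pmatrix}15&54y+6&-27y-37\\ 121y-6&-70y-36&6y-59\end{pmatrix}.$$
The cross product of the rows is $-(M_2,M_1,M_0)$, where
$$\begin{aligned}
M_2&=1566y^2+6712y+1686,\\
M_1&=3267y^2+4405y-1107,\\
M_0&=6534y^2+1452y+504 .
\end{aligned}$$
This vector is nonzero, because $M_1$ has only real roots and $M_0$ has none. It is therefore proportional to $(\zeta^2,\zeta,1)$. Hence $y$ determines $\zeta$, and $0=M_1^2-M_0M_2=605R(y)$. ∎

In particular $R(\gamma)=0$. By Descartes' rule, $R$ has at most two positive roots, and one of them lies in $(0,1)$ because $R(0)>0>R(1)$. So $\gamma$ is the greatest real root of $R$.

## 5. Minimality

We use two standard facts.

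- For a nonconstant rational function $S$, the Galois group of $S(z)=t$ over $\mathbb C(t)$ is the monodromy group of $S$. It is transitive, and it is generated by one permutation for each finite critical value. The cycle lengths of that permutation are the multiplicities in the fibre.
- A primitive permutation group containing a transposition is the full symmetric group (Jordan; see [10, §13]).

Our $S$ has degree 6. Apart from its poles, its critical points are the triple zero at $\infty$ and the roots of $D$. These roots are simple, since $4D-zD'=-10z^2+24z-12$ has only positive roots, whereas $D'>0$ for $z>0$. By Lemma 4 their images are distinct and nonzero.

So the group is generated by a 3-cycle and four transpositions. A permutation that carries one block of size at least 2 to another moves at least four points, and none of these generators does so. The group, being transitive, is therefore primitive, and hence it is $\mathfrak S_6$.

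Let $z_1,\dots,z_6$ be the solutions of $S(z)=1/x$, and put $w_i=z_i(1-z_i)\ne0$. Then $L(w_i)+xw_iz_i=0$. Thus $w_i$ determines $z_i$, and $Q(w_i)=0$ by (2). So the $w_i$ are the six distinct roots of $Q$, and the Galois group permutes them in all possible ways.

The twenty sums $\sum_{i\in I}w_i$ with $|I|=3$ are therefore conjugate. They are also distinct. If the sums for $I\ne J$ were equal, then transposing some $i\in I\setminus J$ with some $j\in J\setminus I$ and subtracting would give $2(w_i-w_j)=0$.

By Theorem 2, $-xH$ is one of these sums. So $H$ has degree 20, even over $\mathbb C(x)$, and $\Phi$ is its minimal polynomial. This completes the proof of Theorem 1. ∎

## 6. The other five patterns

This section is independent of the preceding ones. Let $s_n(\cdot)$ denote the number of forests of $n$ shrubs that avoid a given pattern.

**Theorem 5** ([1]).
$$s_n(123)=\frac1{2n+1}\binom{3n}n,\qquad s_n(132)=\frac1{3n+1}\binom{4n}n,$$
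$$s_n(213)=s_n(312)=\frac1{3n+1}\sum_{v=0}^n\binom{3n+1}{n-v}\binom{3n+v}v,$$
$$s_n(231)=\sum_{i=0}^n\frac1{5n+i+1}\binom{5n+1}{n-i}\binom{5n+2i}i .$$

As in [1], we quote two lattice path counts.

- (Fuss; see [8, §12.1].) There are $\frac1{\ell n+1}\binom{(\ell+1)n}n$ integer sequences $0\le u_1\le\dots\le u_n$ with $u_j\le\ell(j-1)$.
- (Duchon [4, Theorem 11].) The last sum in Theorem 5 counts lattice paths with unit east and north steps from $(0,0)$ to $(3n,2n)$ that stay weakly below $y=2x/3$. By a half-turn, it also counts those that stay weakly above.

For 123, 132 and 231, the arguments below are condensed forms of the bijections in [1].

*Patterns 123 and 132.* The running minima of a permutation of length $N$ form a weakly decreasing positive sequence whose $i$th term is at most $N+1-i$. Each such sequence comes from exactly one 123-avoider and exactly one 132-avoider [9]. To build them, fill each position that is not a new minimum with, respectively, the largest unused value or the smallest unused value above the current minimum.

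A 132-avoider is a forest exactly when no leaf position holds a new minimum, because the bottom of each of its descents is a new minimum. A 123-avoider is a forest exactly when, in addition, every root position holds one.

Let $u_j+1$ be the running minimum on the $j$th shrub from the right. For 132, the conditions become $0\le u_1\le\dots\le u_n$ and $u_j\le3(j-1)$, which is Fuss's count with $\ell=3$. For 123, the $u_j$ must also increase strictly, and subtracting $j-1$ from $u_j$ gives the case $\ell=2$.

*Patterns 213 and 312.* A permutation $\alpha1\beta$ avoids 213 exactly when $\alpha$ and $\beta$ do and all of $\alpha$ lies above all of $\beta$. The same holds for 312 with "below" in place of "above". In either case, let $F_j(x)$ count the avoiders made of $j$ free entries followed by shrubs, with $x$ marking shrubs. The entry 1 is either free or a root, so
$$F_0=1+xF_0F_2,\qquad F_1=F_0+xF_1F_2,\qquad F_2=F_1+F_0+xF_2^2 .$$
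Hence $F_1=F_0^2$, $F_2=F_0^2+F_0^3$ and $F_0=1+xF_0^3(1+F_0)$. With $t=xF_0^3$, this reads $F_0=(1+t)/(1-t)$. Lagrange inversion gives
$$[x^n]F_0=\frac1{3n+1}[t^n]\left(\frac{1+t}{1-t}\right)^{3n+1},$$
which is the stated sum.

*Pattern 231.* Build the permutation from right to left. In a 231-avoider, all entries before a record are smaller than all entries from that record on. A new first entry preserves avoidance exactly when the entries below it all precede those above it. So if there are $r$ records, the new entry is specified by the number $k\in\{0,\dots,r\}$ of records it exceeds, and afterwards there are $r-k+1$ records.

If $k=0$, the new entry is the minimum. Otherwise it exceeds its right neighbour. We therefore get a forest exactly when $k=0$ at every root.

Let $k_j$ be the choice made at the $j$th leaf from the right. This leaf is inserted after $\lfloor3(j-1)/2\rfloor$ other entries, so the only constraints are $k_1+\dots+k_j\le3(j-1)/2$. Taking $k_j$ east steps before the $j$th north step, and finishing with east steps, gives exactly the paths to $(3n,2n)$ that stay weakly above $y=2x/3$. ∎

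## Appendix: expanding the determinant

The determinant in (5) is $16(UV-xZW)$, where
$$U=\tfrac14(e^2-xgf),\qquad V=\tfrac14(e\nu-xg\mu),\qquad W=d^2f-2\,d\,e\,g+xg^3 .$$
Each entry below lists the coefficients of $1,Z,Z^2,\dots$ at the given power of $x$.

| | $U$ | $V$ | $W$ |
|---|---|---|---|
| $x^0$ | 0, 0, 81 | 0, 0, 9 | 1, 144, −1242, −2052, −2043, −972, −108 |
| $x^1$ | 1, −7, −21, 97, 81, 21 | 1, −19, −21, −23, −15, −3 | −80, 342, 1428, −584, −3324, −4746, −4116, −2112, −576, −64 |
| $x^2$ | 2, 9, 15 | 2, 9, 3 | −26, −324, −321, 648, 714, 216, 21 |
| $x^3$ | 0 | 0 | 12, 102, 144, 42 |
| $x^4$ | 0 | 0 | 1 |

| | $UV$ | $UV-xZW$ |
|---|---|---|
| $x^0$ | 0, 0, 0, 0, 729 | 0, 0, 0, 0, 729 |
| $x^1$ | 0, 0, 90, −1602, −1890, −990, −486, −54 | 0, −1, −54, −360, 162, 1053, 486, 54 |
| $x^2$ | 1, −26, 271, 1430, −797, −2970, −3995, −3696, −1989, −558, −63 | 1, 54, −71, 2, −213, 354, 751, 420, 123, 18, 1 |
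| $x^3$ | 4, −34, −300, −536, 420, 576, 180, 18 | 4, −8, 24, −215, −228, −138, −36, −3 |
| $x^4$ | 4, 36, 117, 162, 45 | 4, 24, 15, 18, 3 |
| $x^5$ | 0 | 0, −1 |

Since $x^iZ^j=x^{i+j}H^{2j}$, the last column is $x^2\Phi(x,H)$, term by term.

## References

1. D. Bevan, D. Levin, P. Nugent, J. Pantone, L. Pudwell, M. Riehl and ML Tlachac, Pattern avoidance in forests of binary shrubs, *Discrete Math. Theor. Comput. Sci.* 18:2 (2016), #8; arXiv:1510.08036.
2. M. Bousquet-Mélou, Discrete excursions, *Sém. Lothar. Combin.* 57 (2008), B57d; arXiv:math/0701171.
3. M. Bousquet-Mélou and A. Jehanne, Polynomial equations with one catalytic variable, algebraic series and map enumeration, *J. Combin. Theory Ser. B* 96 (2006), 623–672.
4. P. Duchon, On the enumeration and generation of generalized Dyck words, *Discrete Math.* 225 (2000), 121–135.
5. I. M. Gessel, A factorization for formal Laurent series and lattice path enumeration, *J. Combin. Theory Ser. A* 28 (1980), 321–337.
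6. B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables*, Addison-Wesley, 1954.
7. C. Krattenthaler, Permutations with restricted patterns and Dyck paths, *Adv. in Appl. Math.* 27 (2001), 510–530.
8. N. A. Loehr, *Bijective Combinatorics*, CRC Press, 2011.
9. R. Simion and F. W. Schmidt, Restricted permutations, *European J. Combin.* 6 (1985), 383–406.
10. H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
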